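\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Jl}{\mathcal J}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Dl}{\mathcal D}
\newcommand{\Ql}{\mathcal Q}
\newcommand{\Hl}{\mathcal H}
\newcommand{\El}{\mathcal E}
\newcommand{\Al}{\mathcal A}
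\newcommand{\pp}{\mathbf p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A sharp criterion for dispersive systems]
{A sharp criterion for well-posedness\\ of semilinear dispersive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dispersive systems whose nonlinearity is an arbitrary smooth function of all derivatives below the top order. For systems of any order on the real line, and for Schr\"odinger systems in any dimension, we determine which nonlinearities give large-data local well-posedness in unweighted Sobolev spaces of high regularity. The criterion involves only the quadratic terms: on each eigenspace of the dispersion, the resonant interaction matrices must have a common bounded symmetrizer, up to an error of the size of the square root of the group velocity. If the criterion fails, generic initial data have no solution on any time interval. Sufficiency rests on an energy estimate that needs no regularity of the given symmetrizers. For necessity, we realize long matrix products as amplitudes of wave packets and recover the symmetrizer as the inertia matrix of an almost invariant convex body.
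\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{SYS}
\dt u=A(D)u+F(Ju),\qquad u|_{t=0}=u_0,
\end{equation}
where $u:\R\times\R^d\to\R^n$, $D=-i\nabla$, and $A(D)$ is a differential operator of order $m\ge2$ with constant real matrix coefficients. The jet $Ju=(\pd^\beta u)_{|\beta|\le m-1}$ takes values in a finite-dimensional real vector space $\Jl$, and $F\in C^\infty(\Jl;\R^n)$ satisfies $F(0)=0$ and $F'(0)=0$. Complex systems are included by separating real and imaginary parts.

For the linear equation $\dt w+i\dx^2w=b(x)\dx w$, well-posedness in $L^2(\R)$ is equivalent to the Mizohata condition that $\Im b$ have a bounded primitive \cite{Mi}. When a quadratic term is linearized at a function in $H^s$, the resulting coefficient is square integrable along lines, but need not be integrable. For this reason, results that allow all quadratic terms are set in smaller spaces. Weighted spaces were used by Kenig, Ponce, and Vega \cite{KPV93,KPV94}, Hayashi and Ozawa \cite{HO}, Chihara \cite{Chi}, and, for higher-order systems, Kenig and Staffilani \cite{KS}. Spaces with an $\ell^1$ summability condition were used in \cite{MMT,HG}.

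In $H^s$ itself, the answer depends on the nonlinearity. Christ \cite{Chr} showed that the Schr\"odinger equation with nonlinearity $u\dx u$ is ill-posed. Pilod \cite{Pi} showed that iteration fails for many higher-order equations, while Kwon \cite{Kw} and Kenig and Pilod \cite{KP} proved well-posedness for some of them by modified energies. On the torus, Tsugawa \cite{Ts} classified a family of fifth-order equations. Recently, Kondo and Okamoto \cite{KO1} solved the problem for a single Schr\"odinger equation on the line. They proved that $\dt u+i\dx^2u=F(u,\dx u,\bar u,\dx\bar u)$, with $F=F(\alpha,\beta,\bar\alpha,\bar\beta)$, is locally well-posed in $H^s(\R)$, $s>\frac52$, if and only if
\begin{equation}\label{KOc}
F(0)=0,\qquad \Im F_\beta(0)=0,\qquad F_{\bar\alpha\beta}(0)=\overline{F_{\alpha\beta}(0)}.
\end{equation}

For systems, the results in $H^s$ that we know concern particular models or sufficient conditions. The laser-plasma system of Colin and Colin \cite{CC} was settled by Hirayama, Kinoshita, and Okamoto \cite{HKO} and by Kondo and Okamoto \cite{KO2}. Onodera \cite{On} gave sufficient conditions for fourth-order systems. As noted in \cite{KO2}, the scalar gauge transformation does not extend directly, because it becomes matrix-valued. Indeed, when several components share a dispersion relation, the integral in the Mizohata condition is replaced by an ordered product of non-commuting matrices.

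Our purpose is to give a necessary and sufficient condition for general systems. We assume that the linear part is dispersive with constant multiplicities, in the following sense.

\smallskip\noindent
(H) There are a classical matrix symbol $P(\xi)$ of order $0$ with bounded inverse and real classical symbols $p_j(\xi)$ of order $m$ such that
\[
P^{-1}AP-i\pp\ \text{ is bounded on }\R^d,\qquad \pp:=\diag(p_jI_{n_j}),
\]
and, for large $|\xi|$,
\[
|\nabla p_j(\xi)|\ges|\xi|^{m-1},\qquad |p_j(\xi)-p_l(\xi)|\ges|\xi|^m\quad(j\ne l).
\]

Let $F_\beta$ be the derivative of $F$ with respect to $\pd^\beta u$, an $n\times n$ matrix. For $X\in\Jl$, put
\[
Q(\xi)[X]:=\sum_{|\beta|\le m-1}(i\xi)^\beta\,\frac d{d\tau}F_\beta(\tau X)\Big|_{\tau=0},
\]
and let $M_j(\xi)[X]$ be the $j$-th diagonal block of $P(\xi)^{-1}Q(\xi)[X]P(\xi)$. This $n_j\times n_j$ matrix is linear in $X$ and depends only on the quadratic part of $F$. For $v\in\R^d\setminus\{0\}$, let
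\[
\Jl(v):=\{J\psi(0)\mid \psi\in C^\infty(\R^d;\R^n),\ v\cdot\nabla\psi=0\}.
\]
When $d=1$, this is the space of jets of constants. We write
\[
\ell:=\tfrac{m-1}2,\qquad \Sym_H(N):=HN+N^*H.
\]
The criterion is the following.

\smallskip\noindent
(S) There is $C\ge1$ such that, for every $j$ and every $|\xi|\ge C$, some Hermitian matrix $H$ with $C^{-1}\le H\le C$ satisfies
\[
|\Sym_H(M_j(\xi)[X])|\le C|\xi|^{\ell}|X|\quad\text{for all }X\in\Jl(\nabla p_j(\xi)).
\]

The matrix $H$ may depend on $j$ and $\xi$ in an arbitrary way, but it must be the same for all $X$. To see where (S) comes from, consider a wave packet of frequency $\xi$ in the $j$-th block, moving through a background $\phi\in H^s$ with velocity $v=-\nabla p_j(\xi)$. To leading order, its amplitude obeys
\[
Y'(t)=M_j(\xi)[J\phi(x+tv)]\,Y(t).
\]
Derivatives of $\phi$ in the direction $v$ can be integrated by parts. Moreover, $\int_0^1|J\phi(x+tv)|\,dt\les|\xi|^{-\ell}$ by the Cauchy-Schwarz inequality, so a Hermitian part of size $|\xi|^\ell$ does no harm.

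\begin{definition}\label{def:wp}
Let $s>\frac d2+m$. A \emph{solution} on $[0,T]$ is a function $u\in L^\infty([0,T];H^s)$ satisfying $u(t)=u_0+\int_0^t(A(D)u+F(Ju))\,dt'$ in $H^{s-m}$. The problem \eqref{SYS} is \emph{locally well-posed} in $H^s$ if each point of $H^s$ has a neighborhood on which solutions exist for a common time $T>0$, are unique, and depend continuously on $u_0$ in $L^\infty([0,T];H^s)$.
\end{definition}

By interpolation, every solution belongs to $C([0,T];H^{s-1})\cap C^1([0,T];H^{s-m-1})$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} and one of the following:
\begin{equation}\label{cases}
\text{\rm(a) } d=1;\qquad \text{\rm(b) } m=2;\qquad \text{\rm(c) } m=3\text{ and }n_j=1\text{ for all }j.
\end{equation}
There is $s_0=s_0(d,m)$ such that, for every real $s\ge s_0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The problem \eqref{SYS} is locally well-posed in $H^s(\R^d)$.
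\item[(ii)] Every $u_0$ in some nonempty open subset of $H^s(\R^d)$ has a solution on some time interval.
\item[(iii)] Condition {\rm(S)} holds.
\end{enumerate}
If {\rm(S)} holds, the solutions belong to $C([0,T];H^s)$, with $T$ depending only on an upper bound for $\|u_0\|_{H^s}$. If {\rm(S)} fails, there is a dense $G_\delta$ set of data in $H^s(\R^d)$ that have no solution on any time interval.
\end{theorem}

For Schr\"odinger systems, the criterion becomes a family of exact identities. Consider
\begin{equation}\label{NLS}
\dt u_b=i\gamma_b\Delta u_b+F_b(u,\nabla u,\bar u,\nabla\bar u),\qquad b=1,\dots,N,
\end{equation}
with $\gamma_b\in\R\setminus\{0\}$ and $F$ smooth and vanishing to second order. For $\gamma\in\{\pm\gamma_1,\dots,\pm\gamma_N\}$, let $u^\gamma$ consist of the $u_b$ with $\gamma_b=\gamma$ and the $\bar u_b$ with $\gamma_b=-\gamma$. Let $F^\gamma$ be the corresponding nonlinearity. Denote by $B^\gamma_k(z,\zeta)$ the linear Taylor term of the matrix $\pd F^\gamma/\pd(\pd_ku^\gamma)$, evaluated at $u=z$ and $\nabla u=\zeta$.

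\begin{corollary}\label{cor:NLS}
Let $d\ge1$ and $s\ge s_0(d,2)$. Then \eqref{NLS} is locally well-posed in $H^s(\R^d)$ if and only if there is $C\ge1$ with the following property. For every $\gamma$ and every unit vector $\omega$, some Hermitian $H$ with $C^{-1}\le H\le C$ makes
\[
H\sum_{k=1}^d\omega_kB_k^\gamma(z,\zeta)\quad\text{Hermitian whenever }\omega\cdot\zeta=0 .
\]
\end{corollary}

When $d=N=1$, this is the third condition in \eqref{KOc}. For the Colin-Colin system, with Laplacian coefficients $\alpha,\beta,\gamma$ as in \cite{KO2}, the matrices are Hermitian if $\beta+\gamma\neq0$, and one of them has a non-real eigenvalue if $\beta+\gamma=0$. This recovers the dichotomy of \cite{HKO,KO2} for large $s$. The next remark shows three phenomena that have no scalar counterpart.

\begin{remark}
(1) \emph{Freezing the coefficients does not detect ill-posedness.} Let $u\in\C^3$ solve $\dt u=i\dx^2u+((\Re u_1)N_1+(\Im u_1)N_2)\dx u$, where
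\[
N_1=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&1&\delta\\1&0&1\\0&1&0\end{pmatrix},\qquad 0<\delta\ll1 .
\]
Each nonzero real combination of $N_1$ and $N_2$ has three distinct real eigenvalues, since this is true for $\delta=0$. Hence every frozen-coefficient equation is well-posed. However, a symmetrizer of $N_1$ is diagonal, and no positive diagonal matrix symmetrizes $N_2$. Thus generic data have no solution. Pencils of this kind go back to Lax \cite{Lax}.

(2) \emph{The symmetrizer need not be continuous.} The system
\[
\dt u=i\Delta u+(\Re u_1)\sum_kB_k\pd_ku
\]
is locally well-posed if and only if $\sum_k\omega_kB_k$ has a bounded family of symmetrizers. By the Kreiss matrix theorem \cite{Kr}, this means exactly that the constant-coefficient system $\dt w=\sum_kB_k\pd_kw$ is well-posed in $L^2$.

(3) \emph{A term with more derivatives can restore well-posedness.} For $c\in\R$, consider
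\[
\dt u=i\dx^4u+(\Re u_1)\Big\{c\begin{pmatrix}1&0\\0&-1\end{pmatrix}\dx^3u+\begin{pmatrix}0&1\\1&0\end{pmatrix}\dx^2u\Big\}.
\]
The matrices in (S) are real multiples of one matrix with eigenvalues $\pm(\xi^4-c^2\xi^6)^{1/2}$. If $c\neq0$, it is uniformly diagonalizable with imaginary spectrum for large $|\xi|$. If $c=0$, it has the eigenvalue $\xi^2\gg|\xi|^{3/2}$. Hence the system is locally well-posed if and only if $c\ne0$.
\end{remark}

We now describe the proof. Both directions begin by decoupling the blocks of the linearized equation, as in \cite{Ta,Chi}. For (iii)$\implies$(i), we first regularize the symmetrizers. When $d=1$, we select them semi-algebraically. When $m=2$, we average them at the frequency scale $|\xi|^{1/2}$. The resulting error has order $\frac12$, which is exactly what (S) allows. Derivatives along rays are removed by a correction to the energy, in the spirit of \cite{Kw,KP}. What remains is absorbed by local smoothing, with a weight of the type used by Doi \cite{Doi}, built here from the square of the solution.

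For (ii)$\implies$(iii), we follow \cite{KO1} in combining the Baire category theorem with a duality argument for wave packets; see also \cite{Mi,JO}. In the scalar case, one can write down an unstable background. For systems, Remark 1.4 (1) shows that instability may arise only from the order in which the matrices act. We therefore use backgrounds made of a long train of weak bumps, each of which multiplies the amplitude by a prescribed matrix. Existence of solutions then bounds all long products of these matrices. Lemma \ref{lem:ell} turns this bound into a Hermitian form, with an error inversely proportional to the length of the products. On the line, the available length is of order $|\xi|^\ell$, and this yields (S).

\begin{remark}
The exponent $s_0$ is large and we do not compute it. In particular, we do not recover the range $s>\frac52$ of \cite{KO1}. We also do not treat linear parts that violate (H), or the pairs $(d,m)$ outside \eqref{cases}.
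\end{remark}

Section \ref{sec:pre} contains the operator calculus and the decoupling. Section \ref{sec:alg} is devoted to the finite-dimensional analysis of (S). Sufficiency is proved in Section \ref{sec:wp} and necessity in Section \ref{sec:ne}.

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^d)$. Put $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\Ld=\jb D$. The symbol $J^ku$ denotes the collection of derivatives of order at most $k$, so that $J=J^{m-1}$. A smooth matrix function $c(\xi)$ belongs to $S^k$ if $|\pd^\gamma c|\les\jb\xi^{k-|\gamma|}$ for all $\gamma$, and to $S^k_{1/2}$ if $|\pd^\gamma c|\les\jb\xi^{k-|\gamma|/2}$ for all $\gamma$. It is \emph{classical} if it has an asymptotic expansion in $S^k$ into homogeneous terms of degrees $k,k-1,\dots$. Symbols defined only for large $|\xi|$ are cut off smoothly. For operators, $R_1\equiv R_2$ means that $R_1-R_2$ is bounded on $L^2$, uniformly in the parameters under discussion.

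\section{Preliminaries}\label{sec:pre}

All operators below are built from multiplications and Fourier multipliers. We use the following case of the standard calculus for symbols of type $(\frac12,0)$; see \cite[Sections 18.5 and 18.6]{Ho}.

\begin{lemma}\label{lem:com}
There are $N_0,N_1$ depending only on $d$ and $m$ such that, for $c,c'\in S^{2m}_{1/2}$ and scalar $a\in W^{N_1,\infty}$, the operator
\[
c(D)\,a\,c'(D)-\sum_{|\gamma|<N_0}\frac1{\gamma!}(D^\gamma a)\,\big((\pd^\gamma c)c'\big)(D)
\]
maps $H^{-2m}$ to $H^{2m}$. Its norm is controlled by $\|a\|_{W^{N_1,\infty}}$ and finitely many seminorms of $c$ and $c'$.
\end{lemma}

Thus products and adjoints of operators $a(x)c(D)$ can be expanded into finite sums of the same form. Each derivative falling on a coefficient lowers the order by $\frac12$, and by $1$ for symbols in the classes $S^k$. The number of successive expansions in this paper depends only on $d$ and $m$. Accordingly, \emph{bounds on derivatives of coefficients are required only up to an order depending on $d$ and $m$}. We fix an integer $\sigma=\sigma(d,m)$ large enough for all these requirements, and set
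\[
s_0:=\sigma+4m+d+1 .
\]

A \emph{weight} is a bounded smooth function $\mu>0$ with $|\pd^\gamma\mu|\les\mu$. Let $\Psi^k(\mu)$ consist of the finite sums of an $L^2$-bounded operator and operators $a(x)c(D)$, where $c\in S^k_{1/2}$ and $|\pd^\gamma a|\les\mu$.

\begin{lemma}\label{lem:wt}
Let $\mu$ be a weight, let $\Omega\in S^\ell$ be real with $\Omega\ges\jb\xi^\ell$, and put $[w]:=\|\mu\,\Omega(D)w\|$.
\begin{enumerate}
\item[(i)] If $R\in\Psi^\ell(\mu)$, then $\|Rw\|\les[w]+\|w\|$.
\item[(ii)] If $R\in\Psi^{2\ell}(\mu^2)$, then $|(Rw,w)|\les[w]^2+\|w\|^2$.
\item[(iii)] If $R\in\Psi^{2\ell-1/2}(\mu^2)$, then $|(Rw,w)|\le\delta[w]^2+C_\delta\|w\|^2$ for all $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=a\,c(D)$ with $c\in S^k_{1/2}$. All assertions are trivial for $k\le0$, and we argue by induction on $k$ in steps of $\frac12$. For (i), we may take $a=\mu$. Then $R-(c/\Omega)(D)\,\mu\,\Omega(D)\in\Psi^{k-1/2}(\mu)$, and $(c/\Omega)(D)$ is bounded. For (ii), we have $R-\Omega(D)\,a\,(c/\Omega)(D)\in\Psi^{k-1}(\mu^2)$, and
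\[
(\Omega(D)\,a\,(c/\Omega)(D)w,w)=(\mu^{-1}a\,(c/\Omega)(D)w,\ \mu\,\Omega(D)w)
\]
is estimated by (i). For (iii), split $c$ smoothly at $|\xi|\sim\ld$. The low-frequency part is bounded. The high-frequency part has seminorms $O(\ld^{-1/2})$ in $S^{2\ell}_{1/2}$, so (ii) applies with a small constant when $\ld$ is large.
\end{proof}

Next we describe the linearized operators. Let $U=(\phi,\psi):\R^d\to\R^{2n}$. We define three classes of finite sums, with $c\in S^k$ in each case:
\begin{itemize}
\item $\Ll^k$ consists of sums of terms $(\pd^\gamma\phi_b)\,c(D)$;
\item $\Dl^k\subset\Ll^k$ consists of those sums in which $|\gamma|\ge1$ in every term;
\item $\Ql^k$ consists of sums of terms $f(J^lU)\,c(D)$, where $f$ is smooth and vanishes to second order at the origin.
\end{itemize}
The symbols $c$ and the functions $f$ do not depend on $U$, and $|\gamma|$ and $l$ are bounded in terms of $d$ and $m$. Bounds for these operators may depend on $\|U\|_{H^\sigma}$. If $M(\xi)[X]$ is linear in $X$, then $M(D)[J\phi]$ denotes the operator with symbol $M(\xi)[J\phi(x)]$, the coefficients being placed on the left. We call $B$ \emph{admissible} if
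\[
B\in Q(D)[J\phi]+\Dl^{m-2}+\Ql^{m-1}.
\]

\begin{lemma}\label{lem:lin}
{\rm(i)} We have $F(Ju)-F(J\tilde u)=B(u-\tilde u)$, where $B$ is admissible with $U=(\frac12(u+\tilde u),u-\tilde u)$.

{\rm(ii)} For each $s\ge s_0$, there is an admissible $B$ with $U=(u,0)$ such that
\[
\|\Ld^sF(Ju)-B\Ld^su\|\le C(s,\|u\|_{H^\sigma})\|u\|_{H^s}.
\]
\end{lemma}

\begin{proof}
For (i), take $B=\sum_\beta\int_{-1/2}^{1/2}F_\beta(J\phi+\tau J\psi)\,d\tau\,\pd^\beta$ and apply Taylor's formula.

For (ii), let $T_a$ be Bony's paraproduct. We use three standard facts; see \cite[Section 2.8]{BCD} and \cite[Chapters 5 and 6]{Me}. First,
\[
\Big\|F(Ju)-\sum_\beta T_{F_\beta(Ju)}\pd^\beta u\Big\|_{H^s}\le C(s,\|Ju\|_{W^{m,\infty}})\|Ju\|_{H^{s-m+1}}.
\]
Second, for $c\in S^{m-1}$ and $c_\gamma:=\jb\xi^{-s}(\pd^\gamma\jb\xi^s)\,c/\gamma!\in S^{m-1-|\gamma|}$,
\[
\Ld^sT_a\,c(D)\Ld^{-s}\equiv\sum_{|\gamma|<m}T_{D^\gamma a}\,c_\gamma(D).
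\]
Third, $T_a\,c(D)\equiv a\,c(D)$ for $c\in S^{m-1}$. In the last two statements, the errors have norm $\les\|a\|_{W^{m,\infty}}$. Apply them with $a=F_\beta(Ju)$ and $c=(i\xi)^\beta$. By Taylor's formula, the terms with $\gamma=0$ belong to $Q(D)[Ju]+\Ql^{m-1}$, and the others to $\Dl^{m-2}+\Ql^{m-2}$.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $B$ be admissible. There are
\[
W\in\Ll^{-1}+\Ql^{-1},\qquad B_j\in M_j(D)[J\phi]+\Dl^{m-2}+\Ql^{m-1}
\]
with the following property. Put $V:=(I+W)P^{-1}(D)$ and $L_j:=ip_j(D)+B_j$, and let $V_j$ be the $j$-th block row of $V$. Then
\[
V_j(A(D)+B)\equiv L_jV_j .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:com}, $P^{-1}(D)BP(D)\equiv\tilde B$ for some
$\tilde B\in(P^{-1}QP)(D)[J\phi]+\Dl^{m-2}+\Ql^{m-1}$.
By (H), it suffices to find $W$ and a block-diagonal $B'$ such that
\[
E:=\tilde B-B'+[W,i\pp(D)]+W\tilde B-B'W\equiv0 .
\]
Start with $W=B'=0$. Suppose that $E\in\Ll^k+\Ql^k$ modulo a bounded operator, with $1\le k\le m-1$. Let $E_0$ be its block-diagonal part. Define $W_1\in\Ll^{k-m}+\Ql^{k-m}$ by dividing the $(j,l)$ block of each symbol in $E-E_0$ by $i(p_j-p_l)$. Replace $B'$ by $B'+E_0$ and $W$ by $W+W_1$. The new error is
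\[
\big(E-E_0+[W_1,i\pp(D)]\big)+W_1\tilde B-(B'+E_0)W_1-E_0W .
\]
In the first bracket, the terms with undifferentiated coefficients cancel at high frequency. The other terms are at least quadratic in $U$ and have order $k-1$. Hence the new error lies in $\Dl^{k-1}+\Ql^{k-1}$ modulo a bounded operator. After $m-1$ steps it is bounded. The first step contributes the diagonal blocks of $\tilde B$ to $B'$, and the later steps contribute elements of $\Dl^{m-2}+\Ql^{m-2}$.
\end{proof}

\section{Characterization of the symmetrizer condition}\label{sec:alg}

For a unit vector $e$, define $\pi_e:\Jl\to\Jl$ by
\[
\pi_eJ\psi:=\big((\nabla-e\,(e\cdot\nabla))^\beta\psi\big)_{|\beta|\le m-1}.
\]
At $x=0$, this is the jet of $\psi(x-(x\cdot e)e)$. Hence $\pi_e=\pi_{-e}$ is a projection onto $\Jl(e)$, and it is polynomial in $e$. Expanding the powers, we find polynomials $X_{\alpha,b}(e)$ with values in $\Jl$ such that
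\begin{equation}\label{proj}
J\psi=\pi_eJ\psi+\sum_{|\alpha|\le m-2}\sum_{b=1}^n(e\cdot\nabla\pd^\alpha\psi_b)\,X_{\alpha,b}(e).
\end{equation}
Put
\[
e_j(\xi):=\frac{\nabla p_j(\xi)}{|\nabla p_j(\xi)|},\qquad M_j^\perp(\xi)[X]:=M_j(\xi)[\pi_{e_j(\xi)}X].
\]
Then $M_j^\perp[X]$ is a classical symbol of order $m-1$. We denote its principal part by $M_j^0[X]$. Condition (S) says that $|\Sym_H(M_j^\perp(\xi)[X])|\les|\xi|^\ell|X|$ for all $X\in\Jl$.

The first lemma produces a symmetrizer from a bound on products. It combines the extremal norm of Rota and Strang \cite{RS} with the Legendre ellipsoid, whose stability under small changes of a norm is also used in Finsler geometry \cite{MT}.

\begin{lemma}\label{lem:ell}
Let $K\ge2$, let $L\ge1$ be an integer, and let $N_1,\dots,N_q$ be complex $k\times k$ matrices of operator norm at most $\frac14$. Suppose that every product of at most $L$ factors from $\{e^{\pm N_b}\}$ has norm at most $K$. Then there are $C=C(k,K)$ and a Hermitian matrix $H$ such that
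\[
C^{-1}\le H\le C,\qquad |N_bH+HN_b^*|\le C/L\quad(b=1,\dots,q).
\]
\end{lemma}

\begin{proof}
Put $\kappa=K^{1/L}$. A product $\Pi$ of $l\ge0$ factors has norm at most $K\kappa^l$. Therefore
\[
|z|_*:=\sup_{l,\Pi}\kappa^{-l}|\Pi z|
\]
is a norm on $\C^k$ with $|z|\le|z|_*\le K|z|$ and $|e^{\pm N_b}z|_*\le\kappa|z|_*$. Let $\mathcal B$ be its unit ball and set
\[
H:=\frac1{|\mathcal B|}\int_{\mathcal B}zz^*\,dz .
\]
Then $C^{-1}\le H\le1$. For $g=e^{N_b}$, we have $\kappa^{-1}\mathcal B\subset g\mathcal B\subset\kappa\mathcal B$, and $gHg^*$ is the average of $zz^*$ over $g\mathcal B$. Since $zz^*\ge0$, it follows that
\[
\kappa^{-4k-2}H\le gHg^*\le\kappa^{4k+2}H .
\]
Thus $|gHg^*-H|\le C/L$. With $Z=N_bH+HN_b^*$, we have
\[
gHg^*-H=\int_0^1e^{tN_b}Ze^{tN_b^*}\,dt .
\]
The right-hand side differs from $Z$ by at most $(e^{1/2}-1)|Z|\le\frac23|Z|$. Hence $|Z|\le3C/L$.
\end{proof}

\begin{proposition}\label{prop:top}
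Let $m\le3$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition {\rm(S)} holds.
\item[(ii)] Condition {\rm(S)} holds with $\ell$ replaced by some exponent less than $m-1$.
\item[(iii)] There is $C\ge1$ such that, for every $j$ and every unit vector $\omega$, some Hermitian $H$ with $C^{-1}\le H\le C$ satisfies $\Sym_H(M_j^0(\omega)[X])=0$ for all $X\in\Jl$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assuming (ii), take $\xi=\ld\omega$, divide by $\ld^{m-1}$, and pass to a limit point of the matrices $H$ as $\ld\to\infty$. This gives (iii). Finally, (iii) implies (i), because $M_j^\perp-M_j^0=O(|\xi|^{m-2})$ and $m-2\le\ell$.
\end{proof}

\begin{lemma}\label{lem:reg}
Assume {\rm(S)} and \eqref{cases}. For each $j$, there is a Hermitian symbol $H\in S^0_{1/2}$ such that $C^{-1}\le H\le C$ and
\[
\Sym_H(M_j^\perp[X])\in S^\ell_{1/2}\quad\text{for all }X\in\Jl .
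\]
In cases {\rm(a)} and {\rm(c)}, we can take $H\in S^0$.
\end{lemma}

\begin{proof}
(a) On each half-line, $M_j^\perp[X]$ is the sum of a polynomial $\tilde M(\xi)[X]$ and a symbol of order $0$. Let $X$ run over a basis of $\Jl$. The set of pairs $(\xi,H)$ satisfying
\[
C^{-1}\le H\le C,\qquad|\Sym_H(\tilde M(\xi)[X])|^2\le C|\xi|^{m-1}
\]
is semi-algebraic. For a suitable $C$, it has a nonempty fiber over every large $|\xi|$. Such a set admits a section $H(\xi)$ given, for large $|\xi|$, by a convergent Puiseux series in $1/|\xi|$; see \cite[Appendix A.2]{Ho}. A convergent Puiseux series that is $O(|\xi|^k)$ belongs to $S^k$. Hence $H\in S^0$ and $\Sym_H(\tilde M[X])\in S^\ell$. On a bounded interval, we join $H$ to the identity by a convex combination.

(b) Take a partition of unity $\{\chi_\nu\}$, with $\chi_\nu\ge0$, which is bounded in $S^0_{1/2}$ and has bounded overlap, such that $\chi_\nu$ is supported in $|\xi-\xi_\nu|\les\jb{\xi_\nu}^{1/2}$. Let $H_\nu$ be given by (S) at $\xi_\nu$, with $H_\nu=I$ when $|\xi_\nu|<C$. Put $H=\sum_\nu\chi_\nu H_\nu$. The functions $Z_\nu(\xi)=\Sym_{H_\nu}(M_j^\perp(\xi)[X])$ are bounded in $S^1$, and $|Z_\nu(\xi_\nu)|\les\jb{\xi_\nu}^{1/2}$. By the mean value theorem, $|\pd^\gamma Z_\nu|\les\jb\xi^{(1-|\gamma|)/2}$ on $\supp\chi_\nu$ for all $\gamma$. Hence $\sum_\nu\chi_\nu Z_\nu\in S^{1/2}_{1/2}$.

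(c) Take $H=1$. By Proposition \ref{prop:top}, $\Re M_j^0=0$, so that $\Re M_j^\perp[X]\in S^1$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

Throughout this section, we assume (H), \eqref{cases}, and (S).

\subsection{The linear estimate}

\begin{proposition}\label{prop:en}
Let $0<T\le1$ and $0\le\eps\le1$. Let $U\in C^1([0,T];H^\sigma)$ satisfy $\|U(t)\|_{H^\sigma}+\|\dt U(t)\|_{H^\sigma}\le R$, and let $B$ be admissible. If $w\in C^1([0,T];L^2)\cap C([0,T];H^{2m})$ solves
\[
\dt w=(A(D)+B-\eps\Ld^{2m})w+f,
\]
then
\[
\|w(t)\|\le C(R)\Big(\|w(0)\|+\int_0^t\|f(t')\|\,dt'\Big),
\]
where $C(R)$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
Constants may depend on $R$. Let $V$ and $L_j$ be as in Lemma \ref{lem:dec}.

\smallskip\noindent\emph{Step 1: the weights.}
For $k=1,\dots,d$, define a function of $t$ and $x_k$ by
\[
\rho_k:=\jb{x_k}^{-2}+\int_{\R^d}\jb{x_k-y_k}^{-2}|J^\sigma U(t,y)|^2\,dy,\qquad\mu_k:=\rho_k^{1/2}.
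\]
Then $\mu_k$ is a weight, uniformly in $t$. Both $\rho_k$ and $\dt\rho_k$ are bounded in $(L^1\cap L^\infty)(dx_k)$. The Sobolev inequality on unit balls gives $|J^{\sigma-d}U|\les\mu_k$. Consequently,
\begin{equation}\label{incl}
\Ll^r\subset\Psi^r(\mu_k),\qquad\Ql^r\subset\Psi^r(\mu_k^2)\qquad\text{for every }k .
\end{equation}

\smallskip\noindent\emph{Step 2: a symmetrizer for each block.}
Fix $j$ and $k$. Write $p=p_j$ and $e=e_j$, and take $H$ from Lemma \ref{lem:reg}. Let $B^\circ\in M_j(D)[J\phi]+\Dl^{m-2}$ be the part of $B_j$ that is linear in $\phi$, and put
\[
Z:=H(D)B^\circ+(B^\circ)^*H(D).
\]
We claim that there is a finite sum $G_0$ of terms $(\pd^\gamma\phi_b)c(D)$, with $c\in S^0_{1/2}$, such that
\begin{equation}\label{hom}
Z+[G_0,ip(D)]\in\Psi^\ell(\mu_k).
\end{equation}
Since $\phi$ is real, Lemma \ref{lem:com} and \eqref{proj} give
\[
Z\equiv(\Sym_HM_j^\perp)(D)[J\phi]+\sum_{\alpha,b}(\nabla\pd^\alpha\phi_b)\cdot(e\,c_{\alpha,b})(D)+Z_1,
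\]
where $c_{\alpha,b}=\Sym_H(M_j[X_{\alpha,b}(e)])\in S^{m-1}_{1/2}$. Here $Z_1\in\Dl^{m-2}$ in cases (a) and (c), and $Z_1\in\Psi^{1/2}(\mu_k)$ in case (b). The first term belongs to $\Psi^\ell(\mu_k)$ by Lemma \ref{lem:reg}. Next,
\begin{equation}\label{comp}
[a\,c(D),ip(D)]=-\nabla a\cdot(\nabla p\;c)(D)+\cdots,
\end{equation}
where, up to a bounded operator, the omitted terms have lower order and contain at least two derivatives of $a$. Thus the sum is cancelled by
\[
G_0=\sum_{\alpha,b}(\pd^\alpha\phi_b)\,(c_{\alpha,b}/|\nabla p|)(D),
\]
with an error of order $m-2$. If $m\le3$, then $m-2\le\ell$, and \eqref{hom} follows. If $d=1$, all remaining terms belong to $\Dl^{m-2}$. By \eqref{comp}, a term $(\dx^\gamma\phi_b)c(D)\in\Dl^r$ is cancelled, up to $\Dl^{r-1}$ and a bounded operator, by adding $(\dx^{\gamma-1}\phi_b)(c/p')(D)$ to $G_0$. After at most $m-2$ such steps, we obtain \eqref{hom}.

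Put $G=\frac12(G_0+G_0^*)$. Since $Z$ is symmetric, \eqref{hom} also holds with $G$ in place of $G_0$. The coefficients of $G_0$ are $O(\mu_k)$, so $|(Gw,w)|\les\|w\|\|\mu_kw\|$. Hence we can fix $K_0$ such that
\[
\Hl_{j,k}:=H(D)+G+K_0\rho_k\ge c_0>0 .
\]
The multipliers $H(D)$ and $p(D)$ commute. By \eqref{incl}, all terms of $\Hl_{j,k}L_j+L_j^*\Hl_{j,k}$ other than $Z+[G,ip(D)]$ belong to $\Psi^{m-1}(\mu_k^2)$. Therefore
\begin{equation}\label{HL}
\Hl_{j,k}L_j+L_j^*\Hl_{j,k}\in\Psi^{2\ell}(\mu_k^2)+\Psi^\ell(\mu_k).
\end{equation}

\smallskip\noindent\emph{Step 3: local smoothing.}
For each $j$, take a finite conic partition of unity $\{\chi_\nu\}\subset S^0$ of the region of large $|\xi|$. By (H), we can arrange that for each $\nu$ there are an index $k$, a sign $\varsigma$, and a real $\Omega_\nu\in S^\ell$ with
\[
\Omega_\nu\ges\jb\xi^\ell,\qquad\Omega_\nu^2=\varsigma\,\pd_kp_j\ \text{ near }\supp\chi_\nu .
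\]
When $d=1$, we use the two half-lines. From now on, the index $\nu$ determines $j$, $k$, and $\varsigma$, and we write $\Hl_\nu$, $\mu_\nu$, and $\rho_\nu$ accordingly. For $K\ge1$ to be chosen, put
\[
q_\nu:=\varsigma\int_0^{x_k}\rho_\nu\,dx_k,\qquad V_\nu:=e^{Kq_\nu}\chi_\nu(D)V_j,\qquad[w]_\nu:=\|\mu_\nu\Omega_\nu(D)w\| .
\]
The functions $q_\nu$ and $\dt q_\nu$ are bounded. By Lemma \ref{lem:com},
\[
e^{Kq_\nu}L_je^{-Kq_\nu}=L_j-K\varsigma\rho_\nu(\pd_kp_j)(D)+R_\nu,\qquad R_\nu\in\Psi^{m-2}(\mu_\nu^2).
\]
The same lemma shows that $(\Omega_\nu^2-\varsigma\pd_kp_j)(D)V_\nu\equiv0$. Hence Lemma \ref{lem:dec} gives
\begin{equation}\label{Vnu}
V_\nu(A(D)+B)\equiv\big(L_j-K\rho_\nu\Omega_\nu^2(D)+R_\nu\big)V_\nu+R'_\nu V_j,
\end{equation}
where $R_\nu':=e^{Kq_\nu}[\chi_\nu(D),B_j]$. If $d=1$, the derivatives of $\chi_\nu$ have compact support, and $R'_\nu$ is bounded. If $d\ge2$, then $R_\nu'$ has order $m-2\le\ell$. In both cases, \eqref{incl} shows that $R_\nu'\in\Psi^\ell(\mu_{\nu'})$ for every $\nu'$.

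Put $w_\nu=V_\nu w$. Up to a low-frequency term, $V_jw$ is the sum of the functions $e^{-Kq_{\nu'}}w_{\nu'}$ over the indices $\nu'$ of the $j$-th block. By Lemma \ref{lem:wt} (i),
\[
\|R'_\nu V_jw\|\le C_K\Big(\sum_{\nu'}[w_{\nu'}]_{\nu'}+\|w\|\Big).
\]
By \eqref{HL} and Lemma \ref{lem:wt} (i) and (ii),
\[
2\Re(\Hl_\nu L_jw_\nu,w_\nu)\le C_1\big([w_\nu]_\nu^2+\|w_\nu\|^2\big),
\]
where $C_1$ is independent of $K$. With $\Gamma=\mu_\nu\Omega_\nu(D)$, the operators
\[
\Hl_\nu\rho_\nu\Omega_\nu^2(D)-\Gamma^*\Hl_\nu\Gamma\qquad\text{and}\qquad\Hl_\nu R_\nu
\]
belong to $\Psi^{2\ell-1/2}(\mu_\nu^2)$. Moreover, $(\Hl_\nu\Gamma w_\nu,\Gamma w_\nu)\ge c_0[w_\nu]_\nu^2$. Using \eqref{Vnu} and Lemma \ref{lem:wt} (iii), we obtain
\begin{align*}
2\Re(\Hl_\nu V_\nu(A(D)+B)w,w_\nu)
&\le(C_1+1-2c_0K)[w_\nu]_\nu^2\\
&\quad+C_K\|w\|\sum_{\nu'}[w_{\nu'}]_{\nu'}+C_K\|w\|^2 .
\end{align*}
Fix $K$ with $2c_0K\ge C_1+2$. Summing over $\nu$ and using Young's inequality, we find
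\begin{equation}\label{sum}
\sum_\nu\Re(\Hl_\nu V_\nu(A(D)+B)w,V_\nu w)\le C\|w\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: the energy.}
Set
\[
\El:=\sum_\nu V_\nu^*\Hl_\nu V_\nu+\Ld^{-2m}.
\]
The operators $\El$ and $\dt\El$ are bounded on $L^2$. Since $W$ has order $-1$, we have $\|w\|\les\sum_\nu\|w_\nu\|+\|w\|_{H^{-1}}$. By interpolation, $H^{-1}$ can be replaced by $H^{-m}$. Hence $(\El w,w)\sim\|w\|^2$. The commutator $[\Ld^m,\El]$ has order $m-1$, so
\[
\Re(\El\Ld^{2m}w,w)\ge c\|w\|_{H^m}^2-C\|w\|_{H^m}\|w\|_{H^{m-1}}\ge-C\|w\|^2 .
\]
Together with \eqref{sum}, this gives $\frac d{dt}(\El w,w)\le C\|w\|^2+C\|f\|\|w\|$. The assertion follows from Gronwall's inequality.
\end{proof}

\subsection{Existence and uniqueness}

Let $s\ge s_0$. If $u$ and $\tilde u$ are solutions on $[0,T]$ with $T\le1$, then Lemma \ref{lem:lin} (i) and Proposition \ref{prop:en} with $\eps=0$ give
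\begin{equation}\label{diff}
\|u-\tilde u\|_{L^\infty_TL^2}\le C\|u(0)-\tilde u(0)\|,
\end{equation}
where $C$ depends on the $L^\infty_TH^s$ norms of the two solutions. This proves uniqueness, since a longer interval can be subdivided.

Next, let $u_0\in H^\infty:=\bigcap_rH^r$ satisfy $\|u_0\|_{H^s}\le R$, where $R\geq 1$. For $0<\eps\le1$, consider
\[
\dt u^\eps=(A(D)-\eps\Ld^{2m})u^\eps+F(Ju^\eps),\qquad u^\eps(0)=u_0 .
\]
This is a semilinear parabolic system. By the usual contraction argument, it has an $H^\infty$-valued solution that continues as long as its $H^s$ norm stays bounded. Suppose that $\|u^\eps\|_{H^{\sigma+2m}}\le2R$ on an interval $[0,t]\subset[0,1]$. Then $\|\dt u^\eps\|_{H^\sigma}\le C(R)$ there. Apply Lemma \ref{lem:lin} (ii) and Proposition \ref{prop:en} to $\Ld^ru^\eps$. By Gronwall's inequality,
\begin{equation}\label{tame}
\|u^\eps\|_{L^\infty_tH^r}\le C(r,R)\|u_0\|_{H^r}\qquad(r\ge s).
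\end{equation}
Since $s\ge\sigma+4m$, the case $r=s$ gives $\|\dt u^\eps\|_{H^{\sigma+2m}}\le C(R)$. By continuity, the assumed bound therefore holds up to a time $T=T(R)\in(0,1]$ that is independent of $\eps$.

By the Rellich and Arzel\`a-Ascoli theorems, a sequence $u^\eps$ with $\eps\to0$ converges in $C([0,T];H^r_{\rm loc})$ for every $r$. The limit is a solution of \eqref{SYS}, and it satisfies \eqref{tame}.

\subsection{Continuous dependence on initial data}

We use the frequency envelope form of the Bona-Smith argument; see \cite{BS,IT}.

\begin{theorem}\label{thm:suff}
Let $s\ge s_0$ and $R\geq 1$. Every $u_0$ with $\|u_0\|_{H^s}\le R$ has a unique solution on $[0,T(R)]$. The solution map is continuous from this ball to $C([0,T(R)];H^s)$.
\end{theorem}

\begin{proof}
Let $\Pi_k$ be the Fourier projection onto $|\xi|\le2^k$ for $k\ge0$, and let $\Pi_{-1}=0$. Let $u^k$ be the solution with datum $\Pi_ku_0$. Put
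\[
c_k:=\sum_{l\ge0}2^{-|k-l|/2}\|(\Pi_l-\Pi_{l-1})u_0\|_{H^s}.
\]
The map $u_0\mapsto(c_k)$ is Lipschitz from $H^s$ to $\ell^2$. By \eqref{diff} and \eqref{tame},
\[
\|u^{k+1}-u^k\|_{L^\infty_TL^2}\les2^{-ks}c_k,\qquad\|u^{k+1}-u^k\|_{L^\infty_TH^{s+1}}\les2^kc_k .
\]
Hence $\|(\Pi_l-\Pi_{l-1})(u^{k+1}-u^k)\|_{L^\infty_TH^s}\les2^{-|k-l|}c_k$. By Young's convolution inequality,
\[
\|u^{k'}-u^k\|_{L_T^\infty H^s}^2\les\sum_{l\ge k}c_l^2\qquad(k'>k).
\]
Thus $u^k$ converges in $C([0,T];H^s)$ to a solution with datum $u_0$, and the convergence is uniform on compact sets of data. For fixed $k$, the map $u_0\mapsto u^k$ is continuous into $C([0,T];H^s)$, by interpolation between \eqref{diff} and \eqref{tame} with $r=s+1$. Therefore the limit is continuous as well.
\end{proof}

\section{Non-existence}\label{sec:ne}

In this section, we assume (H), \eqref{cases}, and $s\ge s_0$. Let $\Al(T,R)$ be the set of data that have a solution on $[0,T]$ with $\|u\|_{L^\infty_TH^s}\le R$. No uniqueness is assumed.

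\subsection{Reduction to small data}

\begin{lemma}\label{lem:cl}
The set $\Al(T,R)$ is weakly sequentially closed in $H^s$. If it contains an open ball, then it contains the open ball of the same radius centered at the origin.
\end{lemma}

\begin{proof}
Suppose that data in $\Al(T,R)$ converge weakly to $u_0$. The corresponding solutions are bounded in $L^\infty_TH^s$, and their time derivatives are bounded in $L^\infty_TH^{s-m}$. Hence a subsequence converges in $C([0,T];H^{s-1}_{\rm loc})$, and its jets converge locally uniformly. The limit is a solution with datum $u_0$ and norm at most $R$.

Suppose that $\Al(T,R)$ contains the ball of radius $r_0$ about $\psi$, and let $\|g\|_{H^s}<r_0$. By translation invariance, $\psi(\cdot+x_0)+g\in\Al(T,R)$ for all $x_0$. These functions converge weakly to $g$ as $|x_0|\to\infty$.
\end{proof}

\subsection{Bounds on matrix products}

\begin{theorem}\label{thm:nec}
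If $\Al(T,R)$ has an interior point in $H^s$ for some $T,R>0$, then {\rm(S)} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cl}, $\Al(T,R)$ contains a ball $\{\|u_0\|_{H^s}<2r_0\}$. Fix $j$, and write $p=p_j$ and $M=M_j$. Let $\ld=|\xi|$ be large, and put
\[
v:=-\nabla p(\xi),\qquad e:=v/|v|,\qquad y:=x\cdot e,\qquad x':=x-ye .
\]
Note that $|v|\sim\ld^{m-1}$. Define
\[
(\eta,\kappa):=
\begin{cases}
(\ld^{-\ell},\ld^{-\ell})&\text{if }d=1,\\
(\ld^{-1/4},\ld^{1/4})&\text{if }d\ge2 .
\end{cases}
\]
In both cases,
\begin{equation}\label{par}
|v|^{-1}\les\eta^2,\qquad \eta\le\kappa\le\ld^{1/4},\qquad \kappa^2\le\ld\eta^2 .
\end{equation}
Fix a basis $\{E_b\}$ of $\Jl$ and put $X_b=\delta\pi_eE_b$. Here $\delta>0$ is independent of $\xi$ and so small that the matrices
\[
N_b:=|v|^{-1}M(\xi)[X_b]^*
\]
have norm at most $\frac14$. We shall prove the following.

\smallskip\noindent\emph{Claim.} There are $K\ge2$ and $\theta\in(0,1)$ such that, for all large $|\xi|$, every product of at most $L:=\lfloor\theta/\eta\rfloor$ factors from $\{e^{\pm N_b}\}$ has norm at most $K$.

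\smallskip
Given the claim, Lemma \ref{lem:ell} provides $H$ with $C^{-1}\le H\le C$ and
\[
|\Sym_H(M^\perp_j(\xi)[X])|\les\eta\ld^{m-1}|X|\qquad(X\in\Jl).
\]
If $d=1$, this is (S). If $d\ge2$, then $m\le3$, and (S) follows from Proposition \ref{prop:top}.

To prove the claim, suppose that some such product has norm greater than $K$. Choose a shortest one,
\[
e^{N^{(0)}}\cdots e^{N^{(l-1)}},\qquad 1\le l\le L,
\]
where $N^{(k)}=|v|^{-1}M(\xi)[X^{(k)}]^*$ and $X^{(k)}\in\{\pm X_b\}$. Implicit constants below may depend on $T$, $R$, and $r_0$, but not on $K$, $\theta$, $\xi$, or the product.

\smallskip\noindent\emph{Step 1: the background.}
Fix $\zeta\in C_c^\infty((0,1))$ with $\zeta\ge0$ and $\int\zeta=1$. Since $X^{(k)}\in\Jl(e)$, the polynomial of degree at most $m-1$ with jet $X^{(k)}$ at the origin depends only on $x'$. Let $\psi_k(x')$ be its product with a fixed cutoff in $|x'|$ that equals $1$ near $0$. When $d=1$, $\psi_k$ is a constant vector. Put
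\[
T_*:=\frac{l+1}{\eta|v|},\qquad
\Phi(t,x):=\eta\,e^{(t-y/|v|)A(0)}\sum_{k=0}^{l-1}\zeta(\eta y-k)\psi_k(x')
\]
for $0\le t\le T_*$. Since $l\le\theta/\eta$, we have
\begin{equation}\label{Tst}
\ld^{m-1}\eta^2T_*\les\theta .
\end{equation}
Thus $T_*\les\theta$ if $d=1$, and $T_*\les\theta\eta^2$ if $d\ge2$. We take $\theta$ so small that $T_*\le\min(T,1)$.

The function $\Phi$ is real, and $0\le y/|v|\le T_*$ on its support. All its spatial derivatives are $O(\eta)$, and each $\pd_y$ gains a further factor $\eta$. Its support has measure $O(\theta\eta^{-2})$, so that
\begin{equation}\label{Phs}
\|\Phi(t)\|_{H^s}\les\theta^{1/2}.
\end{equation}
Define
\[
\mathcal T(t):=\{x\mid-1\le\eta(y-|v|t)\le0,\ |x'|\le\eta\},\qquad
\Theta(t,\cdot):=|\mathcal T(t)|^{-1/2}\mathbf 1_{\mathcal T(t)} .
\]
On $\mathcal T(t)$, we have $|t-y/|v||\le(\eta|v|)^{-1}\les\eta$. Therefore
\begin{equation}\label{jet}
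J\Phi(t,x)=\eta\sum_k\zeta(\eta y-k)X^{(k)}+O(\eta^2)\qquad\text{on }\mathcal T(t).
\end{equation}

\smallskip\noindent\emph{Step 2: the wave packet.}
Let $Y:\R\to\C^{n_j}$ solve
\[
Y'(\tau)=-\sum_k\zeta(\tau-k)N^{(k)}Y(\tau).
\]
Then $Y(k)=e^{N^{(k)}}Y(k+1)$, and $Y$ is constant on $(-\infty,0]$ and on $[l,\infty)$. We can choose $Y$ with $|Y(l)|=1$ and $|Y(0)|>K$. By the minimality of $l$, we have $|Y|\le2K$, and hence all derivatives of $Y$ are $O(K)$.

Let $\chi$ be a fixed nonzero smooth function supported in $(-1,0)\times\{|x'|<1\}$ and radial in $x'$. Define
\[
\mathfrak a(t,x):=c_\eta\,\chi\big(\eta(y-|v|t),x'/\eta\big)Y(\eta y),\qquad
h:=e^{i(\xi\cdot x+p(\xi)t)}\mathfrak a,
\]
where $c_\eta$ normalizes the scalar factor in $L^2$. Then
\begin{equation}\label{hb}
\|h(0)\|>K,\qquad\|h(T_*)\|=1,\qquad|\nabla^k\mathfrak a|\les K\kappa^k\Theta,
\end{equation}
and
\begin{equation}\label{tr}
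(\dt+v\cdot\nabla)\mathfrak a=-\eta\sum_k\zeta(\eta y-k)M(\xi)[X^{(k)}]^*\mathfrak a .
\end{equation}
Since $\kappa\le\ld^{1/4}$, the Fourier transform of $\mathfrak a$ has $L^2$ norm $O(K\ld^{-r})$ outside the ball of radius $\ld/2$, for every $r\geq0$. Hence
\begin{equation}\label{neg}
\|h(0)\|_{H^{-r}}\les K\ld^{-r}\qquad(r\ge0).
\end{equation}

\smallskip\noindent\emph{Step 3: the initial datum.}
Regard $h(0)$ as $\C^n$-valued by placing it in the $j$-th block, and put $h_0:=P^{-1}(D)^*h(0)$. Let $g$ be whichever of $\Re h_0$ and $\Im h_0$ has the larger norm. Then $\|g\|\ges K$ and $|(g,h_0)|\ge\|g\|^2$. For a suitable sign, the real datum
\[
u_0:=\Phi(0)\pm r_0\Ld^{-s}g/\|g\|
\]
satisfies
\begin{equation}\label{low}
|(\Ld^su_0,h_0)|\ge r_0\|g\|\ges K .
\end{equation}
By \eqref{Phs}, $\|u_0\|_{H^s}<2r_0$ when $\theta$ is small. Let $u$ be a solution on $[0,T]$ with datum $u_0$ and $\|u\|_{L^\infty_TH^s}\le R$.

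\smallskip\noindent\emph{Step 4: comparison with the background.}
Put $z:=u-\Phi$. We show that
\begin{equation}\label{zb}
\ld^{m-1}\int_0^{T_*}\big\||J^\sigma z|\,\Theta\big\|\,dt\les\theta^{1/2}.
\end{equation}
Let $k_0=\sigma+m+d$. By \eqref{neg}, $\|z(0)\|_{H^{k_0}}\les\ld^{k_0-s}\les\eta^2$.

Suppose that $d\ge2$. Both $\dt u$ and $\dt\Phi=A(0)\Phi$ are bounded in $H^{k_0}$, and $T_*\les\eta^2$. Hence $|J^\sigma z|\les\eta^2$, and \eqref{zb} follows from \eqref{Tst}.

Suppose that $d=1$. Then
\[
\dt z=A(D)z+(A(D)-A(0))\Phi+F(Ju).
\]
The second term and its derivatives are $O(\eta^2)$ on a set of length $O(\eta^{-2})$, so its $H^{k_0}$ norm is $O(\eta)$. Since $F$ vanishes to second order and $u$ is bounded in $H^s$, Moser's inequality gives
\[
\|F(Ju)\|_{H^{k_0}}\les\|Ju\|_{L^\infty}\|Ju\|_{H^{k_0}}\les\eta+\|z\|_{H^{k_0}}.
\]
By (H), $e^{tA(D)}$ is bounded on $H^{k_0}$ for $|t|\le1$. Gronwall's inequality gives $\|z\|_{H^{k_0}}\les\eta$, and the equation then gives $\|\dt z\|_{H^\sigma}\les\eta$. Consequently,
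\[
\Big\|\sup_{0\le t\le T_*}|J^\sigma z|\Big\|\le\|J^\sigma z(0)\|+\int_0^{T_*}\|\dt J^\sigma z\|\,dt\les\eta .
\]
Moreover, $\int_0^{T_*}\Theta(t,x)^2\,dt\le|v|^{-1}$ for each $x$. By the Cauchy-Schwarz inequality in $t$, the left-hand side of \eqref{zb} is
\[
\les\ld^{m-1}T_*^{1/2}\eta|v|^{-1/2}\les\theta^{1/2}.
\]

\smallskip\noindent\emph{Step 5: duality.}
Apply Lemmas \ref{lem:lin} (ii) and \ref{lem:dec} with $U=(u,0)$. The operator $\dt V$ is bounded on $L^2$. Hence $w:=V_j\Ld^su$ satisfies
\begin{equation}\label{weq}
\dt w=L_jw+f,\qquad\|w\|_{L^\infty_TL^2}+\|f\|_{L^\infty_TL^2}\les1 .
\end{equation}
We claim that
\begin{equation}\label{res}
\|(\dt+L_j^*)h\|\les K\ld^{m-1}\big(\eta^2+\big\||J^\sigma z|\,\Theta\big\|\big).
\end{equation}
First,
\[
|p(\xi+\xi')-p(\xi)-\nabla p(\xi)\cdot\xi'|\les\ld^{m-2}|\xi'|^2+|\xi'|^m .
\]
By \eqref{hb}, we therefore have, in $L^2$,
\[
(\dt-ip(D))h=e^{i(\xi\cdot x+p(\xi)t)}(\dt+v\cdot\nabla)\mathfrak a+O(K\ld^{m-2}\kappa^2).
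\]
Similarly, $|c(\xi+\xi')-c(\xi)|\les\ld^{m-2}|\xi'|+|\xi'|^{m-1}$ for $c\in S^{m-1}$, and $\|\nabla^k((\pd^\alpha\Phi_b)\mathfrak a)\|\les K\eta\kappa^k$. Thus
\[
(M(D)[J\Phi])^*h=e^{i(\xi\cdot x+p(\xi)t)}M(\xi)[J\Phi]^*\mathfrak a+O(K\ld^{m-2}\eta\kappa).
\]
By \eqref{jet} and \eqref{tr}, the two main terms cancel up to $O(K\ld^{m-1}\eta^2)$. By \eqref{par}, the two errors obey the same bound.

It remains to treat $B_j-M(D)[J\Phi]$. Substitute $u=\Phi+z$ in the coefficients that are linear in $u$. We obtain a finite sum of terms $a\,c(D)$ of two kinds.
\begin{itemize}
\item The symbol $c$ has order $m-1$, and $|J^{m-1}a|\les\eta^2+|J^\sigma z|$. These are the terms in $\Ql^{m-1}$ and the terms linear in $z$; here we use $|J^\sigma z|\les1$.
\item The symbol $c$ has order $m-2$, and $a=\pd^\gamma\Phi_b$ with $|\gamma|\ge1$. Then $|J^{m-1}a|\les\eta\kappa\le\ld\eta^2$.
\end{itemize}
If $c$ has order $r\in\{m-2,m-1\}$, then Leibniz's rule and \eqref{hb} give
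\[
\|c(D)^*(\bar ah)\|\les\|\bar ah\|_{H^r}\les K\ld^r\big\||J^ra|\,\Theta\big\| .
\]
This proves \eqref{res}.

By \eqref{weq}, the function $(w,h)$ is absolutely continuous, and
\[
\frac d{dt}(w,h)=(w,(\dt+L_j^*)h)+(f,h).
\]
Integrate over $[0,T_*]$ and use \eqref{Tst}, \eqref{hb}, \eqref{zb}, and \eqref{res}. We obtain
\[
|(w(0),h(0))|\les1+K\theta^{1/2}.
\]
On the other hand, $W$ has order $-1$, so \eqref{neg} gives
\[
(w(0),h(0))=(\Ld^su_0,h_0)+O(K\ld^{-1}).
\]
In view of \eqref{low}, we conclude that
\[
K\le C_2\big(1+K\theta^{1/2}+K\ld^{-1}\big),
\]
where $C_2\ge1$ is independent of $K$, $\theta$, and $\xi$. Choose $K=4C_2$ and $\theta$ so small that $C_2\theta^{1/2}\le\frac14$. The inequality is then false for all large $\ld$. This proves the claim, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:suff} gives (iii)$\implies$(i), together with the additional statements under (S). The implication (i)$\implies$(ii) holds by definition.

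Suppose that (S) fails. The set of data that have a solution on some time interval is $\bigcup_{k\ge1}\Al(k^{-1},k)$. Each of these sets is closed by Lemma \ref{lem:cl} and has empty interior by Theorem \ref{thm:nec}. By the Baire category theorem, the complement of their union is a dense $G_\delta$ set. In particular, (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NLS}]
Let $P$ be the constant matrix that expresses $(\Re u,\Im u)$ in terms of the vectors $u^\gamma$. Then (H) holds with the symbols $-\gamma|\xi|^2$. The space $\Jl(\omega)$ consists of the pairs $(z,\zeta)$ with $\omega\cdot\zeta=0$. On this space, the principal part of the block indexed by $\gamma$ is $i\sum_k\omega_kB^\gamma_k(z,\zeta)$. The assertion now follows from Theorem \ref{thm:main} and Proposition \ref{prop:top}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
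\bibitem{BS} J. L. Bona, R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{Chi} H. Chihara, \emph{Local existence for semilinear Schr\"odinger equations}, Math. Japon. 42 (1995).
\bibitem{Chr} M. Christ, \emph{Illposedness of a Schr\"odinger equation with derivative nonlinearity}, preprint.
\bibitem{CC} M. Colin, T. Colin, \emph{On a quasilinear Zakharov system describing laser-plasma interactions}, Differential Integral Equations 17 (2004).
\bibitem{Doi} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. 34 (1994).
\bibitem{HG} B. Harrop-Griffiths, \emph{Large data local well-posedness for a class of KdV-type equations}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{HO} N. Hayashi, T. Ozawa, \emph{Remarks on nonlinear Schr\"odinger equations in one space dimension}, Differential Integral Equations 7 (1994).
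\bibitem{HKO} H. Hirayama, S. Kinoshita, M. Okamoto, \emph{A remark on the well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 21 (2022).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II, III}, Springer, 1983, 1985.
\bibitem{IT} M. Ifrim, D. Tataru, \emph{Local well-posedness for quasi-linear problems: a primer}, Bull. Amer. Math. Soc. 60 (2023).
\bibitem{JO} I.-J. Jeong, S.-J. Oh, \emph{Ill-posedness for dispersive equations: degenerate dispersion and the Takeuchi-Mizohata condition}, Anal. PDE 19 (2026).
\bibitem{KP} C. E. Kenig, D. Pilod, \emph{Local well-posedness for the KdV hierarchy at high regularity}, arXiv:1509.08977.
\bibitem{KPV93} C. E. Kenig, G. Ponce, L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
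\bibitem{KPV94} C. E. Kenig, G. Ponce, L. Vega, \emph{Higher-order nonlinear dispersive equations}, Proc. Amer. Math. Soc. 122 (1994).
\bibitem{KS} C. E. Kenig, G. Staffilani, \emph{Local well-posedness for higher order nonlinear dispersive systems}, J. Fourier Anal. Appl. 3 (1997).
\bibitem{KO1} T. Kondo, M. Okamoto, \emph{A sharp criterion for well-posedness of semilinear Schr\"odinger equations on the real line}, arXiv:2610.21734.
\bibitem{KO2} T. Kondo, M. Okamoto, \emph{Non-existence of solutions to a system of quadratic derivative nonlinear Schr\"odinger equations}, arXiv:2611.13738.
\bibitem{Kr} H.-O. Kreiss, \emph{\"Uber Matrizen die beschr\"ankte Halbgruppen erzeugen}, Math. Scand. 7 (1959).
\bibitem{Kw} S. Kwon, \emph{On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map}, J. Differential Equations 245 (2008).
\bibitem{Lax} P. D. Lax, \emph{Differential equations, difference equations and matrix theory}, Comm. Pure Appl. Math. 11 (1958).
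\bibitem{MMT} J. L. Marzuola, J. Metcalfe, D. Tataru, \emph{Quasilinear Schr\"odinger equations I: Small data and quadratic interactions}, Adv. Math. 231 (2012).
\bibitem{MT} V. S. Matveev, M. Troyanov, \emph{The Binet-Legendre metric in Finsler geometry}, Geom. Topol. 16 (2012).
\bibitem{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, 2008.
\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.
\bibitem{On} E. Onodera, \emph{Local well-posedness of the initial value problem for a fourth-order nonlinear dispersive system on the real line}, arXiv:2407.18605.
\bibitem{Pi} D. Pilod, \emph{On the Cauchy problem for higher-order nonlinear dispersive equations}, J. Differential Equations 245 (2008).
\bibitem{RS} G.-C. Rota, G. Strang, \emph{A note on the joint spectral radius}, Indag. Math. 22 (1960).
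\bibitem{Ta} M. E. Taylor, \emph{Reflection of singularities of solutions to systems of differential equations}, Comm. Pure Appl. Math. 28 (1975).
\bibitem{Ts} K. Tsugawa, \emph{Parabolic smoothing effect and local well-posedness of fifth order semilinear dispersive equations on the torus}, arXiv:1707.09550.
\end{thebibliography}

\end{document}
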